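\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tsfC}{\widetilde{\mathsf{C}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\df}{\colon}
\newcommand{\bil}[1]{\langle #1\rangle}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\Hom}{\operatorname{Hom}}
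\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Real root representations are tree modules]{Real root representations of quivers are tree modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel asked whether each positive root of a quiver is the dimension vector of an indecomposable tree module. We prove this for all real roots, for every quiver without loops and over every field. The main step is to show that a real root representation is the generic representation with a composition flag of a suitable type. This also desingularizes its orbit closure, and shows that the dimension of its endomorphism ring does not depend on the characteristic. As an application, each positive real root of a symmetrizable Cartan matrix $C$ is the rank vector of an indecomposable locally free tree module over the Geiss--Leclerc--Schr\"oer algebra $H(C,D,\Omega)$. If no entry of $C$ equals $-1$, the same holds for the imaginary roots.
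\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm

\section{Introduction}
\subsection{Context and main result}
Let $C$ be a symmetrizable generalized Cartan matrix, and let $H=H_K(C,D,\Omega)$ be the algebra attached in~\cite{GLS1} to a symmetrizer $D$ and an acyclic orientation $\Omega$. Geiss, Leclerc and Schr\"oer~\cite{GLS3} conjectured that the enveloping algebra $U(\fn(C))$ is an algebra of constructible functions on the locally free $H$-modules. Castillo G\'omez and Geiss~\cite{CG} proved this in type $\tsfC_n$ for the minimal symmetrizer, and Fei~\cite[Thm.~D]{Fei} has since proved it in general.

The argument in~\cite{CG} gives more than an isomorphism. It writes down modules for all positive roots, namely string modules, whose matrices have entries $0$ and $1$ arranged along a path. In wild type one has to replace paths by trees. Whether this suffices is an old question, which is open already for $D=\operatorname{id}$, that is, for path algebras.

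Let $Q$ be a finite quiver without loops and $M$ a representation of $Q$ over a field $K$. Choose a basis of each space $M(i)$. The \emph{coefficient quiver} has the basis vectors as vertices, and one arrow for each non-zero entry in the matrices of $M$. One calls $M$ a \emph{tree module} if, for some choice of bases, the coefficient quiver is a tree. Ringel~\cite{Ri98} showed that exceptional representations, which are the indecomposables belonging to the real Schur roots, are tree modules. He asked in~\cite{Ri02} whether there is an indecomposable tree module for every positive root. Weist constructed such modules for all roots of the generalized Kronecker quivers~\cite{We10}, and for the imaginary Schur roots of acyclic quivers~\cite{We12}.

For a real root there is no freedom of choice. By Kac's theorem, a positive real root $\beta$ is the dimension vector of a unique indecomposable representation $M(\beta)$ over an algebraically closed field. If $\beta$ is not a Schur root, $M(\beta)$ has self-extensions and its orbit is not dense. Wiedemann~\cite{Wi08} used universal extension functors to show that $M(\beta)$ is a tree module for a family of quivers with three vertices. He also found real root representations which these functors do not reach~\cite{Wi09}. As far as we know, the general case has remained open. Our main result settles it:

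\begin{Thm}\label{thm:princ}
Let $Q$ be a finite quiver without loops, $\beta$ a positive real root of $Q$, and $K$ any field. Then there is an absolutely indecomposable tree module over $K$ with dimension vector $\beta$, all of whose matrix entries are $0$ or $1$. In particular, for $K$ algebraically closed, $M(\beta)$ is a tree module.
\end{Thm}

We deduce this from a description of the orbit of $M(\beta)$. Let $\bd=(\bd^0,\ldots,\bd^{r-1})$ be a sequence of dimension vectors. A \emph{filtration of type} $\bd$ of $M$ is a chain of subrepresentations $M=F^0\supseteq\cdots\supseteq F^r=0$ with $\dimv(F^j/F^{j+1})=\bd^j$. We write $\bil{-,-}$ for the Euler form of $Q$.

\begin{Thm}\label{thm:flag}
For each positive real root $\beta$ there is a sequence $\bd$ with sum $\beta$, such that over every algebraically closed field the following holds:
\begin{itemize}
\item[(a)] $M(\beta)$ has exactly one filtration of type $\bd$.
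\item[(b)] The closure of the orbit of $M(\beta)$ consists of all representations which have a filtration of type $\bd$. The variety of these filtered representations is a desingularization of the orbit closure.
\item[(c)] $\dim\End(M(\beta))=\sum_{j\leq l}\bil{\bd^j,\bd^l}$. In particular, this number does not depend on the characteristic.
\end{itemize}
\end{Thm}

Desingularizations of this shape were constructed by Reineke~\cite{Re} for orbit closures of Dynkin quivers.

Finally, we return to the algebras $H$. In Section~\ref{ssec:lf} we define locally free tree modules. The locally free strings of~\cite{CG} are examples.

\begin{Thm}\label{thm:H}
Let $K$ be any field.
\begin{itemize}
\item[(a)] For all $C$, $D$ and $\Omega$, each positive real root of $C$ is the rank vector of an indecomposable locally free tree module over $H_K(C,D,\Omega)$. If no entry of $C$ equals $-1$, this holds for all positive roots.
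\item[(b)] Let $Q$ be a finite quiver without loops in which no two vertices are joined by exactly one arrow. Then every positive root of $Q$ is the dimension vector of an indecomposable tree module.
\end{itemize}
\end{Thm}

Part (b) answers Ringel's question for all roots of these quivers. For arbitrary quivers, we do not settle the case of imaginary roots which are not Schur roots.

\subsection{Outline of the proof}
Let $x$ be a point of a representation space, and $N(x)$ the conormal space to its orbit. The elements of $N(x)$ are representations of the opposite quiver on the same vector space $V$. Put $F^0=V$, and let $F^j$ be the subrepresentation of $x$ generated by $N(x)F^{j-1}$. We call this the \emph{conormal filtration}.

The first step shows that for $x\cong M(\beta)$, in characteristic zero, this filtration reaches $0$. We use Crawley-Boevey's observation~\cite{CB} that indecomposable representations lift to deformed preprojective algebras. For a real root and a generic parameter, all lifts of $M(\beta)^m$ are isomorphic. Using this for all $m$, we find that products of \emph{different} conormal vectors are nilpotent (Proposition~\ref{prp:nil}).

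The second step is linear algebra. If the conormal filtration reaches $0$, then the stabilizer of this flag has a dense orbit on the space of all representations preserving it, and $x$ lies in this orbit (Proposition~\ref{prp:key}). A lifting argument carries this over to positive characteristic.

The third step applies Belitskii's algorithm~\cite{Be,Se} to the dense orbit. No eigenvalue parameters can occur, so the normal form is a forest (Proposition~\ref{prp:forest}). The relation between the non-zero entries of such normal forms and indecomposability was studied by Xu and Zhang~\cite{XZ}. We include a complete proof of the statement that we need.

\subsection*{Conventions}
We write $\NN=\{0,1,2,\ldots\}$. Representations are finite dimensional. Quivers have no loops, but oriented cycles are allowed. Unless stated otherwise, $K$ is algebraically closed.

\section{Preliminary material}

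\subsection{Representations and roots}
Let $Q=(I,Q_1,s,t)$ be a finite quiver. Its Euler form is
\[
\bil{\beta,\gamma}=\sum_{i\in I}\beta_i\gamma_i-\sum_{a\in Q_1}\beta_{s(a)}\gamma_{t(a)}.
\]
The roots of $Q$ are those of the symmetric Cartan matrix in which $-c_{ij}$, for $i\neq j$, is the number of arrows between $i$ and $j$. Real roots satisfy $\bil{\beta,\beta}=1$. We use the following part of Kac's theorem~\cite{Kac80,Kac82}, see also~\cite{KR}.

\begin{Thm}[Kac]\label{thm:kac}
Over an algebraically closed field, each positive real root is the dimension vector of exactly one indecomposable representation, up to isomorphism.
\end{Thm}

Fix $\beta\in\NN^I$ and $V=\bigoplus_{i\in I}V_i$ with $\dim V_i=\beta_i$. Set
\[
\fg=\prod_{i\in I}\End(V_i),\quad R=\prod_{a\in Q_1}\Hom(V_{s(a)},V_{t(a)}),\quad R^*=\prod_{a\in Q_1}\Hom(V_{t(a)},V_{s(a)}),
\]
and let $G$ be the unit group of $\fg$. Then $\dim\fg-\dim R=\bil{\beta,\beta}$.

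We regard the elements of $\fg$, and the components of elements of $R$ and $R^*$, as endomorphisms of $V$. Thus $R$ and $R^*$ are $\fg$-bimodules, and we write $[g,x]=gx-xg$. For $x\in R$ we have $\End(x)=\{g\in\fg\mid[g,x]=0\}$. The stabilizer $\Aut(x)$ is the unit group of $\End(x)$, so it is smooth and connected. The orbit $\cO(x)\cong G/\Aut(x)$ has tangent space $[\fg,x]$ at $x$.

\subsection{Flags}\label{ssec:flags}
Let $V=F^0\supseteq\cdots\supseteq F^r=0$ be a flag of $I$-graded subspaces with $\dimv(F^j/F^{j+1})=\bd^j$. Let $\fp\subseteq\fg$ and $L\subseteq R$ be the subspaces of elements which map each $F^j$ into itself, and let $P$ be the unit group of the algebra $\fp$. We have
\[
e(\bd):=\dim\fp-\dim L=\sum_{j\leq l}\bil{\bd^j,\bd^l}.
\]
The variety $G\times_PL$ is smooth and irreducible of dimension $\dim G-e(\bd)$. The natural morphism
\[
\pi_\bd\df G\times_PL\to R
\]
is projective, and its fibre over $x$ consists of the filtrations of type $\bd$ of $x$. After choosing a basis adapted to the flag, all these objects are defined over $\ZZ$ and depend only on $\bd$.

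\begin{Lem}\label{lem:dense}
Let $x\in L$ with $\dim\End(x)=e(\bd)$. Then $\cO(x)\cap L$ is a single $P$-orbit, which is open in $L$. The image of $\pi_\bd$ is $\overline{\cO(x)}$, and $\pi_\bd$ is an isomorphism over $\cO(x)$.
\end{Lem}

\begin{proof}
Let $x'\in\cO(x)\cap L$. The map $\fp\to L$, $g\mapsto[g,x']$ has kernel $\fp\cap\End(x')$, which has dimension at most $\dim\fp-\dim L$. So this map is onto, and $\End(x')\subseteq\fp$. Hence the $P$-orbit of $x'$ is open in $L$. There is only one open orbit, so $\pi_\bd^{-1}(\cO(x))=G\times_P(P/\Aut(x))\cong\cO(x)$. This is a dense subset of $G\times_PL$, and $\pi_\bd$ is closed.
\end{proof}

\subsection{The moment map}
For $x\in R$ and $y\in R^*$ put
\[
(x\,|\,y)=\sum_{a\in Q_1}\tr(x_ay_a),\qquad \mu(x,y)=\sum_{a\in Q_1}(x_ay_a-y_ax_a)\in\fg.
\]
The pairing $(-\,|\,-)$ is perfect, and
\begin{equation}\label{eq:mu}
([g,x]\,|\,y)=\tr(g\,\mu(x,y))\quad\text{for all }g\in\fg.
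\end{equation}
So the \emph{conormal space}
\[
N(x):=\{n\in R^*\mid\mu(x,n)=0\}
\]
is the annihilator of $[\fg,x]$. We view $\lambda\in K^I$ as a central element of $\fg$, and write $\lambda\cdot\beta=\sum_i\lambda_i\beta_i$. The next lemma is part of~\cite[Thm.~3.3]{CB}.

\begin{Lem}[Crawley-Boevey]\label{lem:lift}
If $x\in R$ is indecomposable and $\lambda\cdot\beta=0$, there exists $y\in R^*$ with $\mu(x,y)=\lambda$.
\end{Lem}

\begin{proof}
By~\eqref{eq:mu}, the image of $\mu(x,-)$ is the orthogonal of $\End(x)$ for the trace form on $\fg$. Each $g\in\End(x)$ is the sum of a scalar $c$ and a nilpotent element, so $\tr(g\lambda)=c\,(\lambda\cdot\beta)=0$.
\end{proof}

\section{The conormal filtration}

\subsection{Definition and an example}
\begin{Def}
Let $x\in R$. Put $F^0:=V$. For $j\geq1$, let $F^j$ be the subrepresentation of $x$ generated by the spaces $n_a(F^{j-1})$ with $n\in N(x)$ and $a\in Q_1$. By induction, $F^j\subseteq F^{j-1}$. We call $(F^j)_{j\in\NN}$ the \emph{conormal filtration} of $x$, and say that it \emph{terminates} if $F^r=0$ for some $r$.
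\end{Def}

If $\cO(x)$ is dense, then $N(x)=0$ and $F^1=0$. Here is a small case where this fails.

\begin{Expl}
Let $Q$ be the four subspace quiver, with sink $0$, and $\beta=(3;2,2,1,1)$. Then $M(\beta)$ is given by the subspaces
\[
V_1=\bil{b_1,b_3},\quad V_2=\bil{b_1,b_2+b_3},\quad V_3=\bil{b_2},\quad V_4=\bil{b_1+b_2}
\]
of $V_0=\bil{b_1,b_2,b_3}$. The conormal space is spanned by the tuple of maps $n_i\df V_0\to V_i$ with
\[
n_1=-b_1\otimes b_2^*,\quad n_2=b_1\otimes(b_2^*-b_3^*),\quad n_3=-b_2\otimes b_3^*,\quad n_4=(b_1+b_2)\otimes b_3^*.
\]
We find $\dimv F^1=(2;1,1,1,1)$, $\dimv F^2=(1;1,1,0,0)$ and $F^3=0$. The type $\bd$ of this filtration satisfies $e(\bd)=2=\dim\End(M(\beta))$.
\end{Expl}

\subsection{Termination for real roots}
\begin{Prop}\label{prp:nil}
Suppose that $K$ has characteristic zero, $\bil{\beta,\beta}=1$, and $x\in R$ is indecomposable. Then the conormal filtration of $x$ terminates.
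\end{Prop}

\begin{proof}
Since $\bil{\beta,\beta}=1$, the vector $\beta$ is indivisible. So we can choose $\lambda\in\QQ^I$ with $\lambda\cdot\beta=0$ and $\lambda\cdot\gamma\neq0$ for all $\gamma\in\NN^I$ with $0<\gamma<\beta$. By Lemma~\ref{lem:lift} there is $y$ with $\mu(x,y)=\lambda$. View $X=(x,y)$ as a representation of the double quiver of $Q$. Taking the trace of $\mu(x,y)$ on a subrepresentation of dimension vector $\gamma$ gives $\lambda\cdot\gamma=0$. Hence $X$ is simple.

Let $m\geq1$, and write $R_m$, $R_m^*$ and $G_m$ for the objects attached to $V\otimes K^m$. We have $N(x\otimes1)=N(x)\otimes\Mat_m(K)$. We claim that
\begin{equation}\label{eq:lifts}
(x\otimes1,\ y\otimes1+n)\cong X^m\quad\text{for all }n\in N(x)\otimes\Mat_m(K).
\end{equation}
Let $Z\subseteq R_m\times R_m^*$ be the union of the $G_m$-orbits of the points on the left. It is irreducible. It projects onto $\cO(x\otimes1)$, and the fibres are translates of conormal spaces. So $\dim Z=\dim R_m$. The orbit of $X^m$ is contained in $Z$. Since $X$ is simple, its dimension is
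\[
\dim G_m-m^2=\dim G_m-\bil{m\beta,m\beta}=\dim R_m.
\]
Thus it is dense in $Z$. The orbit of a semisimple representation is closed~\cite{Ar}, so it equals $Z$. This proves~\eqref{eq:lifts}.

Now consider a product
\[
w=u_0\,n^{(1)}_{a_1}\,u_1\,n^{(2)}_{a_2}\cdots n^{(m)}_{a_m}\,u_m\in\End(V),
\]
where $m\geq1$, the $n^{(j)}$ lie in $N(x)$, and each $u_j$ is a possibly empty product of maps $x_a$. We show that $w$ is nilpotent. For $z\in R_m^*$ put
\[
w(z):=(u_0\otimes1)\,z_{a_1}\,(u_1\otimes1)\,z_{a_2}\cdots z_{a_m}\,(u_m\otimes1).
\]
Take $n:=\sum_{j\in\ZZ/m}n^{(j)}\otimes E_{j,j+1}$, where the $E_{j,l}$ are the matrix units. By~\eqref{eq:lifts}, the characteristic polynomial of $w(y\otimes1+tn)$ does not depend on $t\in K$. On the other hand,
\[
w(y\otimes1+tn)=t^m\,w(n)+\text{terms of lower degree in }t.
\]
Comparing leading terms in the coefficients of the characteristic polynomial, we see that $w(n)$ is nilpotent. Our choice of $n$ makes $w(n)$ block diagonal with $m$ blocks, and the first block is $w$. So $w$ is nilpotent.

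Let $\cJ\subseteq\End(V)$ be the span of all such products $w$. It is closed under multiplication, and all its elements have trace zero. In characteristic zero this implies that $\cJ$ consists of nilpotent elements, so $\cJ^r=0$ for some $r$. Finally, $F^j\subseteq\cJ^jV$ for all $j\geq1$.
\end{proof}

\subsection{Key result on terminating filtrations}
The following holds in any characteristic and for any dimension vector.

\begin{Prop}\label{prp:key}
Suppose that the conormal filtration of $x\in R$ terminates. Let $\bd$ be its type, and let $\fp$ and $L$ be the spaces attached to it. Then $[\fp,x]=L$ and $\End(x)\subseteq\fp$. In particular, $\dim\End(x)=e(\bd)$.
\end{Prop}

\begin{proof}
Write $N=N(x)$. The annihilator of $L$ is
\[
L^\perp=\{y\in R^*\mid y_a(F^{j-1})\subseteq F^j\text{ for all }a\text{ and }j\}.
\]
It contains $N$ by the definition of the filtration. Hence
\begin{equation}\label{eq:tangent}
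L\subseteq N^\perp=[\fg,x].
\end{equation}
Put $\fs:=\{g\in\fg\mid[g,x]\in L\}$. This space contains $\fp$ and $\End(x)$, and $[\fs,x]=L$ by~\eqref{eq:tangent}. So it suffices to show that $\fs=\fp$.

We prove by induction on $k$ that all elements of $\fs$ preserve $F^k$. This is clear for $k=0$. Let $k\geq1$, and assume that $\fs$ preserves $F^j$ for all $j<k$. Consider
\[
L_k:=\{\xi\in R\mid\xi_a(V)\subseteq F^{k-1}\text{ and }\xi_a(F^k)=0\text{ for all }a\}\subseteq L.
\]
Its annihilator is $L_k^\perp=\{y\in R^*\mid y_a(F^{k-1})\subseteq F^k\text{ for all }a\}$.

\emph{Step 1. We have $L_k\subseteq[\fp,x]$.}
Let $\xi\in L_k$, and write $\xi=[g,x]$ with $g\in\fs$. We show that $g\in\fp$. For $n\in N$ we have
\[
\mu(x,gn)=\sum_a(x_ag-gx_a)n_a+g\,\mu(x,n)=-\sum_a\xi_an_a.
\]
This map sends $V$ into $F^{k-1}$. It vanishes on $F^{k-1}$, because $n_a(F^{k-1})\subseteq F^k$. Each $h\in\fs$ preserves $F^{k-1}$, so~\eqref{eq:mu} gives
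\[
([h,x]\,|\,gn)=\tr(h\,\mu(x,gn))=0.
\]
As $[\fs,x]=L$, we obtain $gn\in L^\perp$. That is, $gn_a(F^{j-1})\subseteq F^j$ for all $j$.

Let $j\geq k$. On $F^j$ the map $g$ commutes with all $x_a$, since $\xi$ vanishes there. It sends the generators $n_a(F^{j-1})$ of $F^j$ into $F^j$. Thus $g(F^j)\subseteq F^j$. For $j<k$ this holds by induction, so $g\in\fp$.

\emph{Step 2. Each $g\in\fs$ preserves $F^k$.}
Let $\xi\in L_k$. By Step~1, $\xi=[p,x]$ with $p\in\fp$. Using~\eqref{eq:tangent} we get
\[
g\xi-\xi g=[[g,p],x]+[p,[g,x]]\in[\fg,x]+L=N^\perp.
\]
Since $g$ preserves $F^{k-1}$, we have $g\xi\in L_k\subseteq N^\perp$. Hence $\xi g\in N^\perp$, and
\[
(\xi\,|\,gn)=(\xi g\,|\,n)=0\quad\text{for all }\xi\in L_k,\ n\in N.
\]
So $gn\in L_k^\perp$, which means that $gn_a(F^{k-1})\subseteq F^k$.

Because $[g,x]\in L$, the map $F^k\to V/F^k$ induced by $g$ is a homomorphism of representations. We have just seen that it vanishes on the generators of $F^k$. So it is zero.
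\end{proof}

\section{Main result}

\subsection{Dense orbits contain forests}
Keep the notation of Section~\ref{ssec:flags}. Choose a basis $\cB=\bigsqcup_{i\in I}\cB_i$ of $V$ adapted to the grading and to the flag. Order it so that the basis vectors in $F^{j+1}$ come before the other basis vectors in $F^j$, and so that each set $\cB_i\cap(F^j\setminus F^{j+1})$ is an interval. Then $\fp$ consists of block upper triangular matrices.

\begin{Prop}\label{prp:forest}
Suppose that $P$ has a dense orbit $\cO$ in $L$. Then $\cO$ contains a point whose matrices have entries $0$ and $1$, and whose coefficient quiver with respect to $\cB$ is a forest.
\end{Prop}

\begin{proof}
We run Belitskii's algorithm. A \emph{state} consists of the following data:
\begin{itemize}
\item a partition of $\cB$ into intervals, called \emph{strips}, each contained in some $\cB_i$;
\item an equivalence relation $\sim$ on the strips, such that equivalent strips have the same size;
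\item a subalgebra $\Lambda\subseteq\fp$, a $\Lambda$-subbimodule $U\subseteq L$, and a point $x\in L$.
\end{itemize}
A \emph{block} is the subspace of $R$ spanned by the matrix entries of one arrow $a$ with rows in one strip and columns in one strip. We require:
\begin{itemize}
\item[(S1)] $\Lambda=\Lambda_0\oplus\Lambda_+$. Here $\Lambda_0$ consists of all block diagonal matrices which have equal diagonal blocks on equivalent strips, and the elements of $\Lambda_+$ are strictly block upper triangular.
\item[(S2)] $U$ is a sum of blocks, and $x$ vanishes in these blocks. Moreover, $[\Lambda_0,x]=0$ and $[\Lambda_+,x]\subseteq U$.
\item[(S3)] The entries of $x$ are $0$ or $1$, and its coefficient quiver is a forest. Two elements of $\cB$ lie in the same component if and only if they have the same position in equivalent strips.
\item[(S4)] The unit group $\Lambda^\times$ has a dense orbit in $x+U$, and this orbit lies in $\cO$.
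\end{itemize}
Note that $\Lambda^\times$ acts on $x+U$ by conjugation, since $gxg^{-1}=x+[g,x]g^{-1}$.

We obtain a state by taking the non-empty sets $\cB_i\cap(F^j\setminus F^{j+1})$ as pairwise inequivalent strips, with $\Lambda=\fp$, $U=L$ and $x=0$. A state with $U=0$ proves the proposition. So we have to produce, from a state with $U\neq0$, a state with smaller $U$.

Among the blocks in $U$, choose one whose row strip $J$ is as late as possible and, subject to this, whose column strip $J'$ is as early as possible. Let $\rho\df U\to\Mat_{J\times J'}(K)$ be the projection to this block, and $U':=\Ker\rho$. Write $\theta_J$ for the diagonal block of $\theta\in\Lambda$ on $J$. By triangularity and the choice of the block,
\[
\rho(\theta u)=\theta_J\,\rho(u),\qquad\rho(u\theta)=\rho(u)\,\theta_{J'}\qquad(\theta\in\Lambda,\ u\in U).
\]
So $U'$ is a subbimodule, and $\Lambda^\times$ acts on the affine space $(x+U)/U'$. By (S4) it has a dense orbit there.

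Suppose that $y$ lies in the chosen block, and that the class of $x':=x+y$ lies in this dense orbit. The stabilizer of the class is the unit group of the subalgebra
\[
\Lambda':=\{\theta\in\Lambda\mid[\theta,x']\in U'\}.
\]
The dense orbit from (S4) meets $x'+U'$ in a non-empty open subset, and this subset is a single orbit of the stabilizer. Thus (S4) holds for $(\Lambda',U',x')$. It remains to choose $y$ and the new strips so that (S1)--(S3) hold.

The map $\delta\df\Lambda_+\to\Mat_{J\times J'}(K)$, $\theta\mapsto\rho([\theta,x])$ is a homomorphism of $\Lambda_0$-bimodules, and its target is a simple bimodule. So there are two cases.

\emph{Case 1: $\delta$ is onto.} Then the orbit of the class of $x$ is dense. We take $y=0$ and keep the strips. We have $\Lambda'=\Lambda_0\oplus\Ker\delta$, and (S1)--(S3) hold.

\emph{Case 2: $\delta=0$.} Then $g\in\Lambda^\times$ acts on $(x+U)/U'$ by $y\mapsto g_J\,y\,g_{J'}^{-1}$. If $J\sim J'$, the trace of $y$ is a non-constant invariant, which contradicts the existence of a dense orbit. So $J\not\sim J'$, and the dense orbit consists of the matrices of maximal rank $m=\min(|J|,|J'|)$. Take
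\[
y=\begin{pmatrix}0&1_m\end{pmatrix}\ \text{ if }|J|\leq|J'|,\qquad y=\begin{pmatrix}1_m\\0\end{pmatrix}\ \text{ if }|J|>|J'|.
\]
Then $\Lambda'=\{\theta\in\Lambda\mid\theta_Jy=y\theta_{J'}\}$. If $|J|<|J'|$, this condition says that
\[
\theta_{J'}=\begin{pmatrix}*&*\\0&\theta_J\end{pmatrix}.
\]
In this case, split each strip equivalent to $J'$ into its last $m$ elements and the rest. The first kind of piece joins the class of $J$, and the remaining pieces form a new class. If $|J|>|J'|$, split in the same way each strip equivalent to $J$ into its first $m$ elements, which join the class of $J'$, and the rest. If $|J|=|J'|$, merge the two classes.

Now (S1) holds for $\Lambda'$. The new block diagonal algebra lies in $\Lambda_0$ and commutes with $y$, which gives (S2). The $m$ new arrows of the coefficient quiver join $2m$ different components in pairs, in accordance with the new equivalence relation. This gives (S3).
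\end{proof}

The coefficient quiver of an indecomposable representation is connected. So Propositions~\ref{prp:key} and~\ref{prp:forest} give the following criterion.

\begin{Cor}
An indecomposable representation whose conormal filtration terminates is a tree module.
\end{Cor}

\subsection{Passage to positive characteristic}
Let $\beta$ be a positive real root. Apply Propositions~\ref{prp:nil} and~\ref{prp:key} to $M(\beta)$ over $\overline{\QQ}$, and let $\bd$ be the type of its conormal filtration.

\begin{Prop}\label{prp:char}
Over every algebraically closed field $K$, the space $L$ attached to $\bd$ contains an indecomposable point $x$ with $\dim\End(x)=e(\bd)$.
\end{Prop}

\begin{proof}
In characteristic zero this follows from Proposition~\ref{prp:key} by extension of scalars. By Lemma~\ref{lem:dense}, the open $P$-orbit in $L$ then consists of indecomposable representations, and $\pi_\bd$ is birational onto its image.

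The maximal minors of the map $\fp\to L$, $g\mapsto[g,x]$ are polynomials in the entries of $x\in L$, with integer coefficients. One of them is non-zero. Dividing it by the greatest common divisor of its coefficients, we obtain a polynomial $\Delta$ which is non-zero modulo every prime. Over a field of characteristic zero, each $x\in L$ with $\Delta(x)\neq0$ is indecomposable.

Now let $K$ have characteristic $p>0$, and let $W$ be the ring of Witt vectors of $K$. Consider $\pi_\bd$ over $W$. Its image $S$ is closed and irreducible. With its reduced structure, $S$ is an integral scheme of finite type which surjects onto $\operatorname{Spec}W$. So both fibres of $S$ have the same dimension, namely $\dim G-e(\bd)$. Over $K$, the image of $\pi_\bd$ therefore has the same dimension as its source, and $\pi_\bd$ is generically finite.

It follows that there is a dense open subset $L'\subseteq L$ over $K$, such that each $x\in L'$ satisfies $\Delta(x)\neq0$ and has only finitely many filtrations of type $\bd$. We claim that each $x\in L'$ is indecomposable.

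The connected group $\Aut(x)$ fixes each of the finitely many filtrations, so $\End(x)\subseteq\fp$. Suppose that $\End(x)$ contains an idempotent $e\neq0,1$. The diagonal matrix units form a complete set of primitive orthogonal idempotents of $\fp$. Hence $e=ge_0g^{-1}$ with $g\in P(K)$ and $e_0$ a diagonal idempotent. The point $g^{-1}xg$ commutes with $e_0$. Lifting its non-zero entries, we get $\tilde x_0\in L(W)$ which commutes with $e_0$. Lift $g$ to $\tilde g\in P(W)$, and put $\tilde x:=\tilde g\tilde x_0\tilde g^{-1}$. Then $\tilde x$ is decomposable over the fraction field of $W$. But $\tilde x$ reduces to $x$, so $\Delta(\tilde x)\neq0$. This contradiction proves the claim.

By Theorem~\ref{thm:kac}, $L'$ lies in a single $G$-orbit $\cO(x)$. This orbit is dense in the image of $\pi_\bd$, so it has dimension $\dim G-e(\bd)$. Thus $\dim\End(x)=e(\bd)$.
\end{proof}

\subsection{Proof of the Main Theorem}
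Let $K$ be algebraically closed, and let $x\in L$ be as in Proposition~\ref{prp:char}. Then $x\cong M(\beta)$. Part (c) of Theorem~\ref{thm:flag} is the equality $\dim\End(x)=e(\bd)$, and parts (a) and (b) follow from Lemma~\ref{lem:dense}.

By the same lemma, the $P$-orbit of $x$ is dense in $L$. By Proposition~\ref{prp:forest} it contains a point with entries $0$ and $1$ whose coefficient quiver is a forest. This forest is connected, since $M(\beta)$ is indecomposable.

If $K$ is an arbitrary field, apply this to its algebraic closure. The resulting matrices have entries in $K$, and they define an absolutely indecomposable tree module. This proves Theorem~\ref{thm:princ}. \qed

\begin{Rem}
The type $\bd$ is the same for all fields. Our proof does not show that the tree can be chosen independently of the characteristic, since the case distinction in Proposition~\ref{prp:forest} might depend on it.
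\end{Rem}

\section{Locally free modules and imaginary roots}
In this section $K$ is an arbitrary field.

\subsection{Locally free tree modules}\label{ssec:lf}
Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix with symmetrizer $D=\diag(c_i)$ and orientation $\Omega$. For $c_{ij}<0$ put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$. The algebra $H=H_K(C,D,\Omega)$ of~\cite{GLS1} has a loop $\vep_i$ at each $i\in I$, and arrows $\alpha_{ij}^{(g)}\df j\to i$ for $(i,j)\in\Omega$ and $1\leq g\leq g_{ij}$. The relations are
\[
\vep_i^{c_i}=0,\qquad\vep_i^{f_{ji}}\alpha_{ij}^{(g)}=\alpha_{ij}^{(g)}\vep_j^{f_{ij}}.
\]
An $H$-module $M$ is \emph{locally free} if each $M(i)$ is free over $H_i=K[\vep_i]/(\vep_i^{c_i})$. The ranks of these free modules form its \emph{rank vector}.

Choose an $H_i$-basis $\cB_i$ of each $M(i)$. The map $M(\alpha_{ij}^{(g)})$ is determined by its values on the vectors $\vep_j^sb$ with $b\in\cB_j$ and $0\leq s<f_{ij}$. Expand these values in the $K$-basis $(\vep_i^tb')$ of $M(i)$, and draw an arrow $b\to b'$ for each non-zero coefficient. We call $M$ a \emph{locally free tree module} if, for some choice of bases, the resulting quiver is a tree. For $D=\operatorname{id}$ this is the usual notion. For a locally free string from~\cite{CG}, the tree is obtained by contracting the letters $\vep_i^{\pm1}$.

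We compare $H$ with an ordinary quiver by unfolding $C$, compare~\cite[14.1.2]{Lu}. Let $\ell$ be the least common multiple of the $c_i$, and put
\[
\ell_i:=\ell/c_i,\qquad\ell_{ij}:=f_{ij}\ell_j=f_{ji}\ell_i.
\]
Since $f_{ij}$ divides $c_j$, the number $\ell_{ij}$ divides $\ell$. The quiver $\widehat Q$ has vertices $(i,u)$ with $i\in I$ and $u\in\ZZ/\ell_i$. For each arrow $\alpha_{ij}^{(g)}$ and each $w\in\ZZ/\ell_{ij}$ it has an arrow
\[
\alpha_{ij}^{(g,w)}\df(j,\,w\bmod\ell_j)\to(i,\,w\bmod\ell_i).
\]
We say that $(i,u)$ has \emph{colour} $i$. For $i\neq j$, a vertex of colour $j$ is joined to the vertices of colour $i$ by exactly $|c_{ij}|$ arrows.

\begin{Lem}\label{lem:unfold}
Let $X$ be an indecomposable tree module for $\widehat Q$. Then there is an indecomposable locally free tree module $M$ over $H$ such that $M(i)$ has rank $\sum_u\dim X(i,u)$ for all $i$.
\end{Lem}

\begin{proof}
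Grade $H$ by $\deg\vep_i=\ell_i$ and $\deg\alpha_{ij}^{(g)}=0$. Put
\[
M(i):=\bigoplus_{w=0}^{\ell-1}X(i,\,w\bmod\ell_i),
\]
with the $w$-th summand in degree $w$. Let $\vep_i$ map the summand of degree $w$ identically to the one of degree $w+\ell_i$, and to zero if $w+\ell_i\geq\ell$. Let $\alpha_{ij}^{(g)}$ act in degree $w$ by $X(\alpha_{ij}^{(g,w)})$. The relations hold, because $\vep_i^{f_{ji}}$ and $\vep_j^{f_{ij}}$ both shift degrees by $\ell_{ij}$.

A basis of the summands of degree less than $\ell_i$ is an $H_i$-basis of $M(i)$. For such bases, the quiver attached to $M$ above is the coefficient quiver of $X$. The endomorphisms of $M$ of degree zero form the local ring $\End(X)$. So $M$ is indecomposable as a graded module, and hence as a module~\cite[Thm.~3.2]{GG}.
\end{proof}

\subsection{Lifting roots to the universal cover}
Let $\Gamma$ be the disjoint union of the universal covers of the components of $\widehat Q$. Its underlying graph is a locally finite forest, and it inherits the colouring. Adjacent vertices have different colours, and each vertex of colour $j$ has exactly $|c_{ij}|$ neighbours of colour $i\neq j$. Let $\kappa\df\ZZ^{(\Gamma_0)}\to\ZZ^I$ be the linear map which sends a simple root of colour $i$ to $\alpha_i$. By a real root of $\Gamma$ we mean a real root of a finite full subquiver.

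\begin{Lem}\label{lem:cover}
Each positive real root of $C$ is the image under $\kappa$ of a positive real root of $\Gamma$. If no entry of $C$ equals $-1$, this holds for each positive root of $C$.
\end{Lem}

\begin{proof}
The simple reflections at the vertices of colour $i$ commute, and only finitely many of them move a given vector. Their product $\tilde s_i$ preserves the real roots of $\Gamma$. It satisfies $\kappa\tilde s_i=s_i\kappa$, where $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$. So the images of the real roots of $\Gamma$ form a set which is stable under the Weyl group of $C$ and contains the simple roots. A root with positive image is positive. This proves the first claim.

Each positive imaginary root is conjugate to a vector $\beta\in\NN^I\setminus\{0\}$ with connected support such that
\begin{equation}\label{eq:fund}
2\beta_i\leq\sum_{j\neq i}|c_{ij}|\,\beta_j\quad\text{for all }i,
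\end{equation}
see~\cite[Thm.~5.4]{K1}. The dimension vector with entry $1$ on a finite subtree of $\Gamma$, and $0$ elsewhere, is a real root. So it suffices to find a subtree with exactly $\beta_i$ vertices of colour $i$ for all $i$.

Let $T$ be maximal among the non-empty subtrees whose numbers $t_i$ of vertices of colour $i$ satisfy $t_i\leq\beta_i$. Call $i$ \emph{deficient} if $t_i<\beta_i$. Suppose that $i$ is deficient, $c_{ij}<0$ and $t_j>0$. By maximality, each vertex of $T$ of colour $j$ has all its neighbours of colour $i$ in $T$. A non-empty forest has fewer edges than vertices, so
\begin{equation}\label{eq:count}
2t_j\leq|c_{ij}|\,t_j<t_i+t_j,\quad\text{and thus}\quad t_j<t_i.
\end{equation}

Assume that some colour is deficient. The support of $\beta$ is connected and has at least two elements. So we can choose a deficient $i$ which has a neighbour $j$ with $t_j>0$, and then $t_i>0$. If a neighbour $j'$ of $i$ were deficient, applying~\eqref{eq:count} twice would give $t_i<t_{j'}<t_i$. So $t_j=\beta_j$ for all neighbours $j$ of $i$. Counting the edges of $T$ at the vertices of colour $i$ gives
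\[
\sum_j|c_{ij}|\,\beta_j<t_i+\sum_j\beta_j,
\]
where the sums run over the neighbours of $i$. Since $|c_{ij}|\geq2$, we obtain from~\eqref{eq:fund}
\[
t_i>\sum_j(|c_{ij}|-1)\beta_j\geq\frac12\sum_j|c_{ij}|\,\beta_j\geq\beta_i,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}
(a) Let $\beta$ be a root as in the statement. By Lemma~\ref{lem:cover}, $\beta=\kappa(\tilde\beta)$ for a positive real root $\tilde\beta$ of $\Gamma$. By Theorem~\ref{thm:princ}, there is an absolutely indecomposable tree module for $\Gamma$ with dimension vector $\tilde\beta$. Its push-forward to $\widehat Q$ has the same coefficient quiver. It is indecomposable by~\cite[Lemma~3.5]{Ga}, because the covering group is torsion free. Now apply Lemma~\ref{lem:unfold}.

(b) We may assume that $Q$ is connected. Its Cartan matrix has no entry $-1$. Colour the universal cover of $Q$ by the vertices of $Q$. This colouring has the properties used in Lemma~\ref{lem:cover}, so each positive root of $Q$ lifts to a positive real root of the cover. Apply Theorem~\ref{thm:princ} and push forward as in (a). \qed

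\end{document}
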